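\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\N{\mathscr N}\def\K{\mathscr K}\def\n{\mathbf n}
\def\d{\mathrm d}\def\e{\mathrm e}\def\ve{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\osc{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Singular Reflecting SDEs in Domains with Corners:\\ the Sharp Range of Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study SDEs with normal reflection in a domain of $\R^d$ satisfying only the Lions--Sznitman--Saisho conditions, for instance any bounded convex domain. The drift and the gradient of the non-degenerate noise coefficient belong to $\tilde L^p_q$, with $d/p+2/q<1$. We prove that strong well-posedness with Lipschitz moment estimates in the initial point holds for all such equations if and only if $p\ge 2(d-1)$. For $p<2(d-2)$ even pathwise uniqueness can fail, in a convex polyhedral cone and with constant noise. The positive result is extended to distribution dependent equations.
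\end{abstract}

\section{Introduction}

A non-degenerate SDE in $\R^d$ is strongly well-posed when its drift and the gradient of its noise coefficient are in $L^q_tL^p_x$ with $d/p+2/q<1$, see \cite{KR,XXZZ,Ren}. For reflecting SDEs, Yang and Zhang \cite{YZ} treated bounded drifts and additive noise in bounded $C^3$ domains. Wang \cite[Theorem 2.2]{W} reached the whole range $d/p+2/q<1$ and proved Lipschitz moment estimates in the initial point. For $d\ge2$ his theorem requires a $C^2$ boundary with Lipschitz second derivatives, together with bounds on the first two derivatives of a Neumann semigroup. Gassiat and M\k{a}dry \cite{GM} handled rectangular boxes with additive noise, using the Lipschitz continuity of the Skorokhod map of a box.

Equations with Lipschitz coefficients need no smoothness of the boundary \cite{Ta,LS,Sa}. We determine exactly when the same is true of Wang's theorem. Throughout, $d\ge2$.

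\subsection{Assumption on the domain}

For a domain $D\subset\R^d$ and $x\in\partial D$, let $\N_{x,r}$ be the set of unit vectors $\n$ with $B(x-r\n,r)\cap D=\emptyset$. The elements of $\N_x=\bigcup_{r>0}\N_{x,r}$ are called normals at $x$.
\begin{itemize}
\item[{\bf(D)}] There is $r_0\in(0,1)$ such that, for every $x\in\partial D$, we have $\N_x=\N_{x,r_0}\neq\emptyset$, and some unit vector $e$ satisfies $\<e,\n\>\ge r_0$ for all $\n\in\N_y$, $y\in\partial D\cap B(x,r_0)$.
\end{itemize}
Bounded convex domains, convex cones and bounded $C^2$ domains satisfy {\bf(D)}.

\subsection{Summary of main results}

Theorem \ref{T1} proves well-posedness and the Lipschitz estimate under {\bf(D)} alone, provided $p\ge2(d-1)$. In the plane this is the whole Krylov--R\"ockner range.

Theorem \ref{T2} shows that the restriction is optimal. It also shows that for $d\ge5$ the Krylov--R\"ockner condition does not imply pathwise uniqueness in convex domains. Earlier examples of pathwise non-uniqueness, in other settings, include \cite{BB} for oblique reflection and \cite{HR} for equations without reflection. Theorem \ref{T3} treats distribution dependent reflecting SDEs (DDRSDEs).

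\paragraph{Example 1.1 (Infinite energy).} Let $1/2<\varsigma<d/(2d-2)$ and $|b(x)|=|x|^{-\varsigma}$. Theorem \ref{T1} applies in every convex cone, with any constant invertible noise coefficient. For a suitable cone and coefficient, the driftless reflecting process $\xi$ started at the vertex satisfies $\int_0^t|b(\xi_s)|^2\d s=\infty$ a.s.\ for every $t>0$; this follows from \eqref{OCC} below. So the drifts covered here cannot always be introduced by Girsanov's transform.

\section{Reflecting SDE with singular coefficients}

Let $W$ be an $m$-dimensional Brownian motion and $T>0$. Consider
\begin{equation}\label{E}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t+\n_t\,\d l_t,\qquad t\in[0,T].
\end{equation}
Here $X$ is continuous and adapted with values in $\bar D$, the continuous increasing process $l$ grows only when $X_t\in\partial D$, and $\n_t\in\N_{X_t}$. Well-posedness means strong existence and pathwise uniqueness.

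We first explain the difficulty. The proof in \cite{W} uses second derivative estimates for the Neumann problem up to the boundary, and these fail at corners. We estimate instead the derivative $J$ of the solution in its initial point. In a convex domain reflection decreases $|J|$, but it also turns $J$, and this motion must be integrated against the irregular process $\int\nabla b(X)J\,\d t$. The main point, Lemma \ref{KEY}, is that the motion has mean square regularity of order almost $1/2$ in time, without any smoothness of the boundary.

The exponent $2(d-1)$ has a geometric origin. With anisotropic noise, the process can spend a time of order almost $r$ within distance $r$ of a one-dimensional edge, a set of volume about $r^{d-1}$. Vertices do no harm, because $J$ is damped there in every direction.

Several of the tools are known: quantitative stratification in the spirit of \cite{CN}, the Bismut--Elworthy--Li formula \cite{EL}, the martingale decomposition behind stochastic sewing \cite{Le}, Zvonkin's transform \cite{Z}, and van Kampen's telescoping argument as used in \cite{Sh}. Young integration was applied to singular reflecting equations in \cite{GM}.

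\subsection{Conditions and main results}

Let $\K=\{(p,q)\in(2,\infty)^2:d/p+2/q<1\}$, and let $\tilde L^p_q$ be the space of functions on $[0,T]\times\R^d$ with
$$\|f\|_{\tilde L^p_q}:=\sup_{z}\Big(\int_0^T\|f_t\|^q_{L^p(B(z,1))}\d t\Big)^{1/q}<\infty.$$
\begin{itemize}
\item[{\bf(A)}] The matrix $a=\sigma\sigma^*$ and its inverse are bounded on $[0,T]\times\R^d$, and $a_t(x)$ is uniformly continuous in $x$, uniformly in $t$. Moreover $|b|+\|\nabla\sigma\|\in\tilde L^p_q$ for some $(p,q)\in\K$.
\end{itemize}

\begin{thm}[Well-posedness]\label{T1}
Assume {\bf(D)} and {\bf(A)} with $p\ge2(d-1)$. Then \eqref{E} is well-posed, and for every $k\ge1$ there is $c>0$ such that
\begin{equation}\label{LIP}
\E\Big[\sup_{t\le T}|X^x_t-X^y_t|^k\Big]\le c|x-y|^k,\qquad x,y\in\bar D.
\end{equation}
Pathwise uniqueness also holds if $|b|+\|\nabla\sigma\|$ is only locally in $L^q_tL^p_x$, and $D$ is convex or satisfies {\bf(D)}.
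\end{thm}

\begin{thm}[Sharpness]\label{T2}
Let $(p,q)\in\K$.
\begin{enumerate}
\item[$(1)$] If $p<2(d-1)$, there are a convex polyhedral cone $D$ and smooth time independent coefficients satisfying {\bf(A)} for which \eqref{LIP} fails for every $k>1$. One can take either $\sigma$ constant or $b=0$.
\item[$(2)$] If $p<2(d-2)$, there are a convex polyhedral cone $D$, a constant invertible $\sigma$ and $b\in\tilde L^p_q$ for which pathwise uniqueness fails.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} (1) By H\"older's inequality, \eqref{LIP} gives $|\nabla P_tf|\le c_k(P_t|\nabla f|^k)^{1/k}$ for $k>1$ and $f\in C^1_b(\bar D)$, where $P_tf(x)=\E f(X_t^x)$.

(2) The restriction $d=1$ can be deleted from the well-posedness assertions of \cite[Theorems 2.2(i) and 3.1(2)(i)]{W}. The assumptions there make $|b|+\|\nabla\sigma\|$, with the laws frozen, locally $L^q_tL^p_x$ for some $p>2d$ and $q>4$. Weak well-posedness is proved there for every $d$, so Theorem \ref{T1} and the Yamada--Watanabe principle apply.

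(3) The two theorems determine the range in which the full conclusion of Theorem \ref{T1} holds. We do not decide whether pathwise uniqueness alone persists for $(p,q)\in\K$ with $2(d-2)\le p<2(d-1)$.

\subsection{A local model and Krylov's estimate}

Let $(p,q)\in\K$ and $\kappa=d/p+2/q$. Write $\|\cdot\|_{p,q}$ for the norm of $L^q(\R_+;L^p(\R^d))$, $\|\cdot\|_k$ for that of $L^k(\P)$, and $\E_u$, $\|\cdot\|_{k|u}$ for the expectation and norm conditional on $\F_u$. Put $\delta={\rm dist}(\cdot,D^c)$ and $\N(x,r)=\bigcup\{\N_z:z\in\partial D\cap B(x,r)\}$. A dyadic number is an integer power of $2$. Until the end of Section \ref{SD} we assume:
\begin{itemize}
\item[{\bf(M)}] $D\ne\R^d$ is convex, $\delta(0)\le1$, and all normals satisfy $\<\n,e_d\>\ge c_0>0$. The drift vanishes outside $[0,1]\times B(0,2)$, and $\nabla\sigma_t=0$ for $t>1$. For some measurable $a^0_t$, independent of $x$, with $c_0I\le a^0_t\le c_0^{-1}I$,
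$$\|b\|_{p,q}+\|\nabla\sigma\|_{p,q}+\|a-a^0\|_\infty\le\eta.$$
\end{itemize}
In particular $B(x+re_d,c_0r)\subset D$ for $x\in\bar D$. The number $\eta$ is small, and is chosen after all parameters other than the mesh $h$ below. Constants never depend on $\eta$, on $h$, or on the smoothness of the coefficients.

We use two classical facts. First, for $\lambda>0$ the equation $(\partial_t+\frac12{\rm tr}(a\nabla^2)-\lambda)U=-f$ has a unique solution with
\begin{equation}\label{PDE}
\begin{split}
\lambda\|U\|_{p,q}+\lambda^{1/2}\|\nabla U\|_{p,q}+\|\nabla^2U\|_{p,q}&\le C\|f\|_{p,q},\\
\lambda^{1/2}\|U\|_\infty+\|\nabla U\|_\infty&\le C\lambda^{(\kappa-1)/2}\|f\|_{p,q}.
\end{split}
\end{equation}
For $a=a^0$ this follows from \cite{K} and the Gaussian kernel; the general case is a small perturbation. Second, the backward and forward Kolmogorov equations can be written in divergence form with first order coefficients bounded by $C(|b|+\|\nabla\sigma\|)$. Their nonnegative solutions therefore satisfy the interior parabolic Harnack inequality, uniformly on bounded scales \cite{AS}.

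Call the coefficients \emph{smooth} if they and all their spatial derivatives are bounded, and $b$ vanishes on $\{\delta<c\}$ for some $c>0$. For smooth coefficients and dyadic $h$, the \emph{scheme} started at $(s,x)$ follows the SDE in $\R^d$ without reflection, except at the grid times $t\in h\mathbb Z$, $t>s$. At these times $X_t=\Pi X_{t-}$, where $\Pi$ is the nearest point projection onto $\bar D$. Thus
$$X=x+w+K,\qquad w_t=\int_s^t(b\,\d r+\sigma\,\d W),$$
where the jumps of $K$ are nonnegative multiples of normals at $X_t$. Let $l$ be the variation of $K$. By L\'evy's theorem, $w^0_t=\int_s^t(a^0)^{1/2}a^{-1/2}\sigma\,\d W$ is a Gaussian martingale with covariance rate $a^0$.

Unless stated otherwise, $s\ge0$ is a grid time and $x\in\bar D$. Lemmas \ref{KRY} and \ref{BALL} also cover arbitrary solutions of \eqref{E} under {\bf(M)}, with non-smooth coefficients; for these, read $h=0$.

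\begin{lem}\label{KRY}
For $r\le10$, $k\ge1$ and $I=[s,s+r^2]$,
\begin{gather}
\big\|\sup_I|X-x|+l_{s+r^2}\big\|_k\le C_kr,\qquad\big\|\sup_I|w-w^0|\big\|_2\le C\eta r,\label{MOM}\\
\Big\|\int_I|f_t(X_t)|\d t\Big\|_k\le C_kr^{2-\kappa}\|f\|_{p,q}.\label{KR}
\end{gather}
The last estimate also holds with any other fixed pair in $\K$.
\end{lem}

\begin{proof}
Reflection does not increase $(r^2+|X-x|^2)^{1/2}$, and $c_0l\le\<K,e_d\>\le|X-x|+|w|$. By It\^o's formula and the BDG inequality, the first norm in \eqref{MOM} is thus at most $C_k(r+\|\int_I|b|(X)\|_k)$.

After stopping, we may assume that $\mathsf m=\E\int_I|b|(X)$ is finite. Take $0\le f\in C_c^\infty$ and $U$ as in \eqref{PDE}, with $\lambda=r^{-2}$. Differentiating the equation shows that $\nabla^2U$ is bounded and continuous. It\^o's formula gives $\E\int_If(X)\le Cr^{1-\kappa}\|f\|_{p,q}(r+\mathsf m)$, and this extends to measurable $f\ge0$. Taking $f=|b|$ yields $\mathsf m\le Cr$, hence \eqref{KR} for $k=1$.

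From a non-grid time, the same bound follows by applying the argument with $l=0$ up to the next grid time. Khasminskii's lemma now gives \eqref{KR} for all $k$, and \eqref{MOM} follows.
\end{proof}

\subsection{Occupation estimates near the boundary}

Let $\pi_V$ denote orthogonal projection onto $V$. For $\ve\in(0,1)$ and $0\le j\le d$, let $R^\ve_j(x)$ be the supremum of all $r\in[0,1]$ for which some $j$-dimensional subspace $V$ satisfies $|\pi_V\n|\le\ve$ on $\N(x,r)$. This function is $1$-Lipschitz, decreasing in $j$, and at least $\delta\wedge1$.

\begin{lem}\label{BALL}
There is $\nu=\nu(d,c_0)$, with $\nu=2$ if $d=2$ and $\nu>2$ if $d\ge3$, having the following property. For each $\theta\in(0,1)$ there is a dyadic $\ve$ such that, for grid times $t\in(s,s+10]$, $r\ge\sqrt h$ and $z\in\partial D$,
\begin{align}
\P(\delta(X_t)\le r)&\le C\big(r/\sqrt{t-s}\big)^{1-\theta},\label{LAY}\\
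\P(|X_t-z|\le r)&\le C\big(r/(\sqrt{t-s}\wedge R^\ve_1(z))\big)^{\nu-\theta}.\label{BAL}
\end{align}
\end{lem}

\begin{proof}
(a) Fix $z\in\partial D$ and put $\varphi_r=(1+|\cdot-z|/r)^{-d-1}$. For dyadic $\sqrt h\le r\le R\le1\wedge\sqrt{t-s}$, consider
\begin{equation}\label{IT}
\E_{t-R^2}\varphi_r(X_{t-r^2})\le C(r/R)^{\alpha-\theta}\varphi_R(X_{t-R^2}).
\end{equation}
Such estimates multiply over adjacent ranges of scales. By \eqref{MOM} they hold when $R/r$ is bounded, and also $\E_{t-r^2}\varphi_r(X_t)\le C\varphi_r(X_{t-r^2})$. We claim that, for small $\ve$, \eqref{IT} holds in two cases:
\begin{itemize}
\item[(i)] $\alpha=j+1\le d$ and $R\le R_j^\ve(z)$;
\item[(ii)] $d\ge3$, $\alpha=2+\gamma_0$, $R\le R_1^\ve(z)$ and $r\ge R_2^{\ve_2}(z)$. Here $\ve_2$ is any fixed number in $(0,1)$, and $\gamma_0\in(0,\frac12]$ depends only on $\ve_2,c_0,d$.
\end{itemize}

Choose a large dyadic $\Lambda$ and then a small $\ve$, and divide $[r,R]$ into steps $[\varrho/\Lambda,\varrho]$. Let $H(\varrho)$ be the closed convex hull of $\N(z,\varrho)$. Call a step good if
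$$r<\ve\varrho,\qquad\varrho/\ve<R,\qquad H(\varrho/\ve)\subset H(\ve\varrho)+B(0,c_0^2/2).$$
The sets $H(\varrho)$ increase and lie in the unit ball, so the number of other steps is bounded in terms of $\ve,c_0,d$. It suffices to prove \eqref{IT} with $C=1$ for a good step.

Rescale so that $\varrho=1$ and the step runs from a point $x$ over $[0,t_1]$, where $t_1=1-\Lambda^{-2}$. The mesh is now at most $\ve^2$. Let $v_0$ be the point of least norm of $H(\ve)$. Then $\<v_0,\cdot\>\ge c_0^2$ on $H(\ve)$, and so $\<v_0,\cdot\>\ge c_0^2/2$ on $H(1/\ve)$. In case (ii), testing a plane orthogonal to $v_0$ gives $\n'\in\N(z,\ve)$ at distance more than $\ve_2$ from $\R v_0$; put $v_1=v_0+c_0^2\n'/2$. Each $v_i$ satisfies
$$\<v_i,\cdot\>\ge0\ \text{ on }\N(z,1/\ve),\qquad\<v_i,\cdot-z\>\ge-2\ve\ \text{ on }\bar D.$$

If $\ve$ and $\eta$ are small, the following hold outside an event of probability $\Lambda^{-d-1}$: $\osc X+l\le\ve^{-1/2}$, $|w-w^0|\le1/\Lambda$, and $w^0$ oscillates by at most $1/\Lambda$ in each mesh interval. Suppose in addition that $|X_{t_1}-z|\le u$, where $1/\Lambda\le u\le1$. Then $X$ stays in $B(z,1/\ve)$. Hence $\<v_i,K\>$ increases and $|\pi_VK|\le\sqrt\ve$, where $V$ is the $j$-dimensional subspace provided by $R^\ve_j(z)$, with $j=1$ in case (ii). Consequently
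\begin{equation}\label{GA}
\sup_{t_1/2\le t\le t_1}\<v_i,w^0_{t_1}-w^0_t\>\le Cu,\qquad|\pi_V(x-z+w^0_{t_1})|\le Cu.
\end{equation}
Given the increments of $w^0$ on $[t_1/2,t_1]$, the second event has probability at most $Cu^j$. By time reversal, the first event for $i=0$ has probability at most $Cu$.

In case (ii) the first event holds for both $i=0,1$. It then says that a uniformly non-degenerate planar Gaussian martingale, started at distance $Cu$ from $0$, stays in the positive quadrant for time $t_1/2$. On the quadrant, $\psi(y)=2(y_1+y_2)-|y|$ is comparable to $|y|$, and the generator applied to $\psi$ is at most $-c/|y|$. So $\psi^{1+2\gamma_0}$ is superharmonic for small $\gamma_0$. The probability of reaching $|y|=u^{\gamma_0/2}$ inside the quadrant is therefore at most $Cu^{1+\gamma_0}$. The probability of staying in $|y|<u^{\gamma_0/2}$ is smaller than any power of $u$.

In both cases $\P(|X_{t_1}-z|\le u)\le Cu^\alpha$. Thus $\E\varphi_{1/\Lambda}(X_{t_1})\le C\Lambda^{-\alpha}$, with $C$ independent of $\Lambda$ and $\ve$. For $|x-z|\ge1$, \eqref{MOM} also gives the bound $C\Lambda^{-d-1}\varphi_1(x)+C_k|x-z|^{-k}$ for every $k$. Interpolating, we get $\E\varphi_{1/\Lambda}(X_{t_1})\le C_\theta\Lambda^{\theta/2-\alpha}\varphi_1(x)$. A large $\Lambda$ proves the claim.

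(b) For $d=2$, \eqref{BAL} follows from (i) with $j=1$. For $d\ge3$, let $\ve_2$ be the value of $\ve$ in (i) for $j=2$ and $\theta=1/2$, and put $\nu=2+\gamma_0$. Use (i) on the scales below $R^{\ve_2}_2(z)$ and (ii) on those above.

(c) To prove \eqref{LAY}, we first show that for $2\varrho\le\varrho'\le1$ and $j<d$, the set
$$\{z\in\partial D\cap B(y,\varrho'):R^\ve_{j+1}(z)<2\varrho\}$$
is covered by $C_\ve(\varrho'/\varrho)^j$ balls of radius $\varrho$. For each such $z$ we can successively choose $\n_1,\dots,\n_{d-j}\in\N(z,2\varrho)$, each at distance more than $\ve$ from the span of the previous ones. Divide the points into boundedly many classes, within which these tuples differ by at most $\ve'$. If $z,z'$ are in one class and $(\bar\n_i)$ is a tuple of that class, convexity gives
$$|\<z-z',\bar\n_i\>|\le2\varrho+\ve'|z-z'|.$$
For small $\ve'=\ve'(\ve)$, this implies $|z-z'|\le C_\ve(\varrho+|\pi(z-z')|)$, where $\pi$ projects onto the $j$-dimensional orthogonal complement of $(\bar\n_i)$. The covering bound follows.

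We may take $r\le R$ dyadic, with $R$ the largest dyadic number below $1\wedge\sqrt{t-s}$. Give $z\in\partial D$ the profile $R=\varrho_0\ge\dots\ge\varrho_d=r$, where $\varrho_j$ is the largest dyadic number not exceeding $(R^\ve_j(z)\wedge R)\vee r$. In a ball of radius $R$, the points with a given profile are covered by $C\prod_{j<d}(\varrho_j/\varrho_{j+1})^j$ balls of radius $r$ centred at such points. For each centre $z$, case (i) gives
$$\P(|X_t-z|\le2r)\le C(R/r)^\theta\prod_{j<d}(\varrho_{j+1}/\varrho_j)^{j+1}\ \E(1+|X_{t-R^2}-z|/R)^{-d-1}.$$
Sum over the centres, over a lattice of $R$-balls, and over the at most $C\log^d(2R/r)$ profiles. The result is at most $C(r/R)^{1-2\theta}$, and $\theta$ was arbitrary.
\end{proof}

From now on assume $p>2(d+1-\nu)$. Fix $\theta,\beta\in(0,1)$ with
$$\theta+\beta\le1-2(d+1-\nu)/p,\qquad\kappa+\theta+\beta d<1,$$
and write $\mathsf R=R_1^\ve$ for the corresponding $\ve$. For dyadic $\rho,R\le1$ let
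$$E_{\rho,R}=\{\rho/4<\delta\wedge1<4\rho,\ \ R/4<\mathsf R<4R\}.$$
This set is empty unless $\rho<16R$.

\begin{lem}\label{EN}
If $\rho\ge C_1\sqrt h$ for a large constant $C_1$, then
$$\Big\|\int_s^{s+R^2}(F_t^21_{E_{\rho,R}})(X_t)\d t\Big\|_k\le C_k\rho^\beta\|F\|_{p,q}^2.$$
\end{lem}

\begin{proof}
In $D$, the density $\mathsf p_t$ of $X_t$ solves the forward equation. Harnack's inequality gives
$$\mathsf p_t(y)\le Cr^{-d}\,\P(|X_{t'}-y|\le r),\qquad r\le c(\delta(y)\wedge\sqrt{t-s}),\quad t'-t\in[r^2,2r^2].$$
Put $E=E_{\rho,R}$ and $u=\rho/\sqrt{t-s}$. If $u\ge1/32$, we obtain $\mathsf p_t\le C(t-s)^{-d/2}$ on $E$. Otherwise $R\ge32\rho$, so a boundary point nearest to $y\in E$ has $\mathsf R\ge R/8$. Take $r=c\rho$ and a grid time $t'$. Lemma \ref{BALL} gives $\sup_E\mathsf p_t\le C\rho^{-d}u^{\nu-\theta}$ and $\int_E\mathsf p_t\le Cu^{1-\theta}$. In both cases,
$$\E(F_t^21_E)(X_t)\le\|F_t\|^2_{L^p}\big(\sup_E\mathsf p_t\big)^{2/p}\Big(\int_E\mathsf p_t\Big)^{1-2/p}\le C\|F_t\|^2_{L^p}(t-s)^{-d/p}u^\beta.$$
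H\"older's inequality in time proves the case $k=1$. From a non-grid time, use the first density bound up to the next grid time. Khasminskii's lemma completes the proof.
\end{proof}

\subsection{Estimates on the derivative process}\label{SD}

\begin{prp}\label{PR}
Assume {\bf(M)} with smooth coefficients, $p>2(d+1-\nu)$ and $\|\delta\nabla b\|_{p,q}\le\eta$. If $k\ge8$ and $\eta=\eta(k)$ is small, then solutions of \eqref{E} started at any time satisfy $\|\sup_{t\le1}|X^x_t-X^y_t|\|_k\le3|x-y|$.
\end{prp}

We work with the scheme. At a grid time $X_{t-}$ has a density, so $\Pi'_t=\nabla\Pi(X_{t-})$ exists a.s. This matrix is symmetric and $0\le\Pi'_t\le I$. It annihilates $K_t-K_{t-}$, and it equals $I$ a.s.\ when $K$ does not jump. The derivative $J$ of $X$ in a unit initial direction $v$ satisfies $J_t=\Pi'_tJ_{t-}$ at grid times, and
$$J=v+G+Q,\qquad G=A+M,\qquad A=\int_s^\cdot\nabla_Jb\,\d t,\qquad M=\int_s^\cdot\nabla_J\sigma\,\d W.$$
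Here $Q=\nabla_vK$ is the sum of the jumps of $J$. Let $\Gamma$ be the increasing process with jumps $|J_{t-}|^2-|J_t|^2$. Comparing jumps gives
\begin{equation}\label{ID}
\<J_t,K_t-K_{t-}\>=0,\qquad|v+Q_t|^2+\Gamma_t=1-2\int_s^t\<G,\d Q\>.
\end{equation}

Let $s<t_1<t_2$ be grid times. Let $\Phi$ be either $K_{t_2}-K_{t_1}$, or $\int_{t_1}^{t_2}f_t(X_t)\d t$ with $f$ bounded and Lipschitz in space. Then
\begin{equation}\label{BI}
\E\nabla_v\Phi=\E[\Phi N],\qquad N=\frac1{t_1-s}\int_s^{t_1}\<\sigma^*a^{-1}J_t,\d W_t\>.
\end{equation}
Indeed, write $\E_t\Phi=U_t(X_t)$ for $t<t_1$. The function $U_t$ is smooth, and $\d U_t(X_t)=\nabla U_t\,\sigma\,\d W_t$. Difference quotients of the scheme have bounded moments, so $\E[\nabla U_t(X_t)J_t]=\E\nabla_v\Phi$. It\^o's isometry gives \eqref{BI}.

Extend all processes as constants to $t\le s$. Write $Y^*=\sup_t|Y_t|$ and
$$\Delta_\tau Y(u)=Y_{u+\tau}-Y_u,\qquad O_\tau(u)=\osc_{[u,u+\tau]}A+\osc_{[u,u+\tau]}M.$$
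For a family of random variables indexed by $u\in h\mathbb Z$, put
$$\tn{Y}^2=h\sum_u\e^{-|u-s|}\,\E|Y(u)|^2.$$
A shift by $t$ changes this norm by a factor at most $\e^{|t|/2}$. Let $\gamma=1/2-\beta/40$. For a grid time $s_*\ge0$ define
\begin{gather*}
\mathfrak j=\sup\|J^*\|_k,\qquad\mathfrak g=\sup(\E\Gamma_\infty)^{1/2},\qquad\mathfrak q=\sup\tau^{-\gamma}\tn{\Delta_\tau Q},\qquad\mathfrak o=\sup\tau^{-1/2}\tn{O_\tau},\\
\mathfrak c=\sup\tau^{-1/2-\beta/20}\tn{1_{\{l_u>l_{u-\tau}\}}\Delta_\tau A(u)},\qquad\Theta=1+\mathfrak g+\mathfrak q+\mathfrak o.
\end{gather*}
The suprema run over initial data $(s,x,v)$ with $s\ge s_*$, and over dyadic $\tau\in[h,1]$. They are finite for fixed $h$. By subadditivity, the bounds defining $\mathfrak q$ and $\mathfrak o$ extend, up to a constant, to all grid values $\tau\le5$. Moreover
\begin{equation}\label{EL}
\|A^*+M^*\|_2\le C\mathfrak o,\qquad\tn{(\Delta_\tau\Gamma)^{1/2}}\le\mathfrak g\sqrt\tau,\qquad\tn{\Delta_\tau J}\le C\Theta\tau^\gamma.
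\end{equation}

The first lemma says that reflection damps $J$, except in directions almost orthogonal to all nearby normals.

\begin{lem}\label{DIS}
Let $\ve<1$ and $\tau=r^2\le1$ be dyadic, with $\tau\ge C_\ve h$. For each grid time $u\ge s$ there is an $\F_u$-measurable orthogonal projection $\pi$ such that $|\pi\n|\le\ve$ on $\N(X_u,r/\ve)$, and such that for grid times $t\in[u,u+2\tau]$, on $\{|X_t-X_u|<r/\ve\}$,
$$|J_t-\pi J_t|^2\le4\,\E_t|\Delta_{\ve\tau}J(t)|^2+C_\ve\E_t\big[\Delta_{5\tau}\Gamma(u)+O_{5\tau}(u)^2\big].$$
\end{lem}

\begin{proof}
Rescale to $u=0$ and $r=1$, and put $x=X_0$, $y_0=x+e_d$. For the scheme started at $(t,y)$ with $y\in D$, let $S$ be the first jump time of $K$ and $\n_S$ the direction of that jump. Set
$$\mathcal Q_{t,y}(\xi)=\E\big[\<\xi,\n_S\>^2;\,S\le5\big].$$

Suppose that $|\xi|=1$ and $\<\xi,\n\>>\ve$ for some $\n\in\N(x,1/\ve)$. With $L=3/\ve^2$, the point $y_0-L\xi$ is at distance at least $1$ from $D$. Start at $(4,y_0)$. By the Gaussian support estimate and \eqref{MOM}, the event
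$$\sup_{4\le t\le5}|w_t+(t-4)L\xi|\le c_0/2$$
has probability at least $c_\ve>0$. On this event $S\le5$. Since $B(y_0,c_0)\subset D$, we also have
$$c_0\le\<y_0-X_{S-},\n_S\>\le L|\<\xi,\n_S\>|+c_0/2.$$
Hence $\mathcal Q_{4,y_0}(\xi)\ge c'_\ve>0$. Let $\pi$ be the spectral projection of the quadratic form $\mathcal Q_{4,y_0}$ for the eigenvalues below $c_\ve'$. It has the first asserted property, and $c'_\ve|\xi-\pi\xi|^2\le\mathcal Q_{4,y_0}(\xi)$ for all $\xi$.

The function $(t,y)\mapsto\mathcal Q_{t,y}(\xi)$ is a nonnegative solution of the backward equation in $D$. Let $t'=t+\ve\le3$. By \eqref{LAY} and \eqref{MOM}, with probability at least $1/2$ given $\F_t$ we have $\delta(X_{t'})\ge c\sqrt\ve$ and $|X_{t'}-x|\le C/\ve$. On that event, a Harnack chain along the segment from $X_{t'}$ to $y_0$ gives
$$|J_{t'}-\pi J_{t'}|^2\le C_\ve\mathcal Q_{t',X_{t'}}(J_{t'})\le C_\ve\E_{t'}\big[\Delta_5\Gamma(0)+O_5(0)^2\big].$$
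The last step uses $|J_{S-}-J_{t'}|\le O_5(0)$ and $\<J_{S-},\n_S\>^2\le\Gamma_S-\Gamma_{S-}$. Finally, use $|J_t-\pi J_t|^2\le2|J_{t'}-\pi J_{t'}|^2+2|J_{t'}-J_t|^2$ on this event and take $\E_t$.
\end{proof}

\begin{lem}\label{FOR}
If $\mathfrak j\le6$ and $h$ is small, then $\mathfrak o+\mathfrak c\le C\eta\Theta$.
\end{lem}

\begin{proof}
We may assume $s<1$. Choose $\omega$ uniformly from $h\mathbb Z\cap[0,1)$, independently of $W$, and include this choice in $\E$. For dyadic $\tau$, let $\mathcal P_\tau$ be the partition of $[s,1]$ by $\omega+\tau\mathbb Z$. Write $I^-$ for the left endpoint of $I\in\mathcal P_\tau$. Any process $Y$ that is constant outside $[s,1]$ satisfies
\begin{equation}\label{AV}
\tn{\osc_{[u,u+\tau]}Y}^2\le\tau\,\E\sum_{I\in\mathcal P_\tau}(\osc_IY)^2.
\end{equation}

(a) Apply Lemma \ref{DIS} with the $\ve$ defining $\mathsf R$. If $\mathsf R(X_u)<r$, then $\pi=0$. By \eqref{EL}, $\tn{1_{\{u\ge s,\,\mathsf R(X_u)<r\}}J_u}\le C\Theta r^{2\gamma}$; for $r>1$ this follows from $\mathfrak j\le6$. Put $\zeta_r=(1+\mathsf R/r)^{-3}$. Summing over the radii $2^ir$ gives
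\begin{equation}\label{VE}
\E\sum_{I\in\mathcal P_{r^2}}|J_{I^-}|^2\zeta_r(X_{I^-})\le C\Theta^2r^{4\gamma-2}=C\Theta^2r^{-\beta/10}.
\end{equation}

Fix a nonempty $E=E_{\rho,R}$ with $\rho\ge C_1\sqrt h$, and set
$$F=|b|+\delta\|\nabla b\|+\|\nabla\sigma\|,\qquad\mathcal K=\eta\Theta\rho^{\beta/4},\qquad\ell=\log(4/\rho).$$
For $r\ge R$ and $I\in\mathcal P_{r^2}$, \eqref{MOM} shows that the conditional probability of visiting $E$ during $I$ is at most $C\zeta_r(X_{I^-})^2$. For $t\in I\in\mathcal P_{R^2}$ put $J^\sharp_t=\sup_{[I^-,t]}|J|$. Conditional H\"older's inequality, Lemma \ref{EN} and \eqref{VE} give
\begin{equation}\label{WE}
\E\int_s^1(J_t^\sharp)^2(F_t^21_E)(X_t)\d t\le C\mathcal K^2.
\end{equation}

(b) Take a Lipschitz partition of unity $\chi_{\rho,R}$ subordinate to the sets $E_{\rho,R}$, with $|\nabla\chi_{\rho,R}|\le C/\rho$. Put $f=\chi_{\rho,R}b$ and $A^f=\int\nabla_Jf\,\d t$, and write $A^f(I)$ for the increment over $I$. Since $|f|+\rho\|\nabla f\|\le CF1_E$, Cauchy--Schwarz and \eqref{WE} give
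\begin{equation}\label{SM}
\E\sum_{I\in\mathcal P_\tau}(\osc_IA^f)^2\le C\mathcal K^2,\qquad\tau\le\rho^2.
\end{equation}
For $\tau\ge\rho^2$, $I\in\mathcal P_\tau$ and $u=I^-$, cut $I$ at the times $u+\tau'$, with $\tau'$ dyadic and $\rho^2\le\tau'<\tau$. By \eqref{BI},
$$|\E_uA^f(I)|\le\E_u\int_{I\cap[u,u+\rho^2]}|\nabla_Jf|\,\d t+C|J_u|\sum_{\tau'}\frac1{\sqrt{\tau'}}\Big\|\int_{I\cap[u+\tau',u+2\tau']}|f|(X)\,\d t\Big\|_{2|u}.$$
If $\tau\le R^2$, the square of the right side is at most $C\ell\,\E_u\int_I(J^\sharp)^2F^21_E$.

If $\tau=r^2>R^2$, use \eqref{KR} for $(p',q)$, where $1/p'=1/p+\beta$. The set $E\cap B(0,2)$ has volume at most $C\rho$, so $\|f\|_{p',q}+\rho\|\nabla f\|_{p',q}\le C\eta\rho^\beta$. All the integrals vanish unless $X$ visits $E$. By H\"older's inequality, the square is thus at most $C\ell^2\eta^2\rho^\beta|J_u|^2\zeta_r(X_u)$. In either case, \eqref{WE} or \eqref{VE} gives
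\begin{equation}\label{CE}
\E\sum_{I\in\mathcal P_\tau}|\E_{I^-}A^f(I)|^2\le C\ell^2\mathcal K^2.
\end{equation}

(c) For $I\in\mathcal P_\tau$ and $\rho^2\le\tau'\le\tau$, let $\Sigma_{\tau'}(I)$ be the sum of $\E_{I_1^-}A^f(I_1)$ over $I_1\in\mathcal P_{\tau'}$ with $I_1\subset I$. Each difference $\Sigma_{\tau'}-\Sigma_{2\tau'}$ is a sum of martingale differences, and so is $A^f(I)-\Sigma_{\rho^2}(I)$. There are at most $C\ell$ levels. Orthogonality, \eqref{SM} and \eqref{CE} therefore give $\E\sum_I|A^f(I)|^2\le C\ell^4\mathcal K^2$. Dyadic chaining down to the level $\rho^2$, together with \eqref{SM} and \eqref{AV}, yields for every dyadic $\tau\in[h,1]$
\begin{equation}\label{PI}
\tn{\osc_{[u,u+\tau]}A^f}\le C\sqrt\tau\,\ell^3\mathcal K.
\end{equation}
For each $\rho$ there are at most $C\ell$ values of $R$, and $\sum_\rho\ell^4\rho^{\beta/4}<\infty$. For small $h$ our pieces sum to $b$. This bounds the part of $\mathfrak o$ coming from $A$.

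For $M$, use Doob's inequality and sum \eqref{WE}. The remaining set $\{\delta\le4C_1\sqrt h\}$ contributes $o(1)$ as $h\to0$, uniformly in the initial data, by \eqref{LAY}, \eqref{MOM} and the boundedness of $\nabla\sigma$.

(d) For $\mathfrak c$, the pieces with $\rho\le\tau^{1/4}$ contribute at most $C\eta\Theta\tau^{1/2+\beta/20}$, by \eqref{PI}. Let $\rho>\tau^{1/4}$. If $l_u>l_{u-\tau}$ and $\Delta_\tau A^f(u)\ne0$, then $X$ moves by $\rho/4$ during $[u-\tau,u+\tau]$. By \eqref{MOM} this has probability at most $C\tau^8$. Since $\|(A^f)^*\|_4\le C\eta/\rho$ by \eqref{KR}, these pieces contribute at most $C\eta\tau$ in total.
\end{proof}

\begin{lem}\label{KEY}
If $\mathfrak j\le6$, $(\mathfrak o+\mathfrak c)(1+\mathfrak q)\le\sqrt\eta$ and $h$ is small, then $\mathfrak j\le3$ and $\Theta\le C$.
\end{lem}

\begin{proof}
We use a discrete form of Young's integral. For grid sequences $Y,Z$, where $Z$ has finitely many jumps, put $\Xi_\tau=\frac h\tau\sum_t\<Y_t,Z_t-Z_{t-\tau}\>$. Computing $\Xi_{2\tau}-\Xi_\tau$ gives
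\begin{equation}\label{YO}
\sum_t\<Y_t,Z_t-Z_{t-h}\>=\Xi_\tau-\sum_{h\le\tau'<\tau}\frac h{2\tau'}\sum_t\<\Delta_{\tau'}Y(t),Z_t-Z_{t-\tau'}\>,
\end{equation}
where $\tau$ and $\tau'$ are dyadic. To integrate over $(t_1,t_2]$, replace $Z$ by $\tilde Z_t=Z_{(t\vee t_1)\wedge t_2}$. At most $2\tau'/h$ increments of lag $\tau'$ straddle these endpoints. Since $\|Q^*\|_2\le C$, we have
\begin{equation}\label{TR}
\E\sup_{t_1\le t_2\le s+1}h\sum_t|\tilde Q_t-\tilde Q_{t-\tau'}|^2\le C(1+\mathfrak q)^2\tau'^{2\gamma}.
\end{equation}
Note also that $\tilde Q_t=\tilde Q_{t-\tau'}$ unless $l_t>l_{t-\tau'}$.

(a) Apply \eqref{YO} with $\tau=1$ to $\int\<A,\d Q\>$. The level $\tau'$ contributes at most $C\mathfrak c(1+\mathfrak q)\tau'^{\beta/40}$ to the expected supremum. The term $\Xi_1$ and the integral after time $s+1$ are bounded by $CA^*Q^*$. For $M$, write $\int\<M,\d Q\>=\<M,Q\>-\int\<Q,\d M\>$ and use the BDG inequality. Hence
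\begin{equation}\label{SMALL}
\E\sup_t\Big|\int_s^t\<G,\d Q\>\Big|\le C\sqrt\eta.
\end{equation}
By \eqref{ID}, $\mathfrak g\le2$ and $\P(J^*>2)\le C\sqrt\eta$. In particular $\Theta\le4+\mathfrak q$.

For small $h$, the largest factor by which $|J|$ grows within a single mesh interval has $L^{2k}$ norm at most $2$. Restart at the first grid time by which $|J|$ has exceeded $2$, and use $\mathfrak j\le6$. This gives $\E(J^*)^k\le2^k+C\,\P(J^*>2)^{1/2}\le3^k$.

(b) We show that for every $\ve'>0$ there is $C'$ such that
\begin{equation}\label{PRED}
\tn{\E_u\Delta_\tau Q(u)}\le(\ve'\Theta+C')\tau^\gamma,\qquad C'h\le\tau\le1.
\end{equation}
The indices $u<s$ contribute at most $C\sqrt\tau$, so let $u\ge s$. We will choose small dyadic numbers $\lambda,\mu,\ve$, in this order. Write $Y\prec\alpha$ if $\tn Y\le(\alpha\Theta+C')\tau^\gamma$, where $C'$ may depend on these three numbers. Let $\pi$ be given by Lemma \ref{DIS}, and put $\pi^\perp=I-\pi$ and
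$$u_0=u+\lambda\tau,\quad u_1=u_0+\lambda^2\tau,\quad u_2=u+\tau,\quad\Omega_u=\Big\{\sup_{[u,u+2\tau]}|X-X_u|<\sqrt\tau/\ve\Big\}.$$
Then $\P(\Omega_u^c|\F_u)\le C\ve^4$. By Lemma \ref{DIS} and \eqref{EL}, uniformly in grid values $t\in[0,2\tau]$,
\begin{equation}\label{PE}
\pi^\perp J_u\prec C\ve^\gamma,\qquad1_{\Omega_u}\pi^\perp J_{u+t}\prec C\ve^\gamma.
\end{equation}
Since $\Delta_\tau Q=\Delta_\tau J-\Delta_\tau G$, it follows that $\pi^\perp\E_u\Delta_\tau Q(u)\prec C\ve^\gamma$. Also $Q_{u_1}-Q_u\prec C\lambda^\gamma$. It remains to estimate $\E_u\<e,Q_{u_2}-Q_{u_1}\>$ for an $\F_u$-measurable vector $e=\pi e$ with $|e|\le1$.

Let $J'=e+G'+Q'$ be the derivative along the same path, started from $e$ at time $u_0$, with $G'=A'+M'$. Summing the jumps of $\<J,J'\>$ over $(u_1,u_2]$ gives
$$-\<e,Q_{u_2}-Q_{u_1}\>=T_1+T_2+T_3+T_4,$$
where
\begin{align*}
T_1&=\sum_{u_1<t\le u_2}\<(I-\Pi_t'^{\,2})J_{t-},J'_{t-}\>,&T_2&=\int_{(u_1,u_2]}\big(\<G-G_u,\d Q'\>+\<G',\d Q\>\big),\\
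T_3&=\<Q_t-Q_u,Q'_t\>\big|_{t=u_1}^{t=u_2},&T_4&=\<J_u,Q'_{u_2}-Q'_{u_1}\>.
\end{align*}
Moreover, \eqref{BI} with the weight on $[u_0,u_1]$ gives
\begin{equation}\label{BI2}
\E_u(Q'_{u_2}-Q'_{u_1})=\E_u[N(K_{u_2}-K_{u_1})],\qquad\|N\|_{8|u}\le C/(\lambda\sqrt\tau).
\end{equation}

\emph{The term $T_1$.} Cauchy--Schwarz gives $\E_u|T_1|\le\mathfrak g\,(\E_u\Delta_\tau\Gamma(u))^{1/2}\prec0$.

\emph{The term $T_2$.} Its martingale parts have conditional expectation
$$\E_u\big[\<M_{u_2}-M_u,Q'_{u_2}-Q'_{u_1}\>+\<M'_{u_2},Q_{u_2}-Q_{u_1}\>\big].$$
The norm $\tn\cdot$ of this is at most $C\mathfrak o(1+\mathfrak q)\tau^\gamma$. Expand the two other parts by \eqref{YO}. Their terms $\Xi_\tau$ obey the same bound. By conditional Cauchy--Schwarz, \eqref{TR} for $Q'$ and the definition of $\mathfrak c$ for $A'$, the level $\tau'$ contributes at most
\begin{multline*}
C(1+\mathfrak q)\tau'^{\gamma-1}\Big(h\sum_{u<t\le u+2\tau}\E_u1_{\{l_t>l_{t-\tau'}\}}|\Delta_{\tau'}A(t)|^2\Big)^{1/2}\\
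+C\mathfrak c\,\tau'^{\beta/20-1/2}\Big(h\sum_{u<t\le u+2\tau}\E_u|\tilde Q_t-\tilde Q_{t-\tau'}|^2\Big)^{1/2}.
\end{multline*}
Each sum has $2\tau/h$ terms, and each term is an increment of lag at most $\tau'$ at a fixed position relative to $u$. So this expression has norm at most $C\mathfrak c(1+\mathfrak q)\sqrt\tau\,\tau'^{\beta/40}$. Summing over $\tau'$ gives $\E_uT_2\prec0$.

\emph{The term $T_3$.} Apply \eqref{LAY} at time $u_0$ with $r=\lambda^{3/4}\sqrt\tau$ and exponent $1/2$, and then \eqref{MOM}. This gives $\P(l_{u_1}>l_{u_0}|\F_u)\le C\lambda^{1/8}$. Off this event $Q'_{u_1}=0$, and $|Q'|\le1+J'^*+G'^*$ always. Thus $\|Q'_{u_1}\|_{2|u}\le C(\lambda^{1/32}+\sqrt\eta)$.

Next, $|\<e,K_{u_2}-K_{u_1}\>|\le(\ve+1_{\Omega_u^c})\Delta_\tau l(u)$. By \eqref{ID}, \eqref{SMALL} and \eqref{BI2},
$$\E_u|Q'_{u_2}|^2\le-2\E_u\<e,Q'_{u_2}\>+C\sqrt\eta\le C(\lambda^{1/32}+\ve/\lambda+\sqrt\eta).$$
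For small $\ve$ and $\eta$ we get $\E_uT_3\prec C\lambda^{1/64}$.

\emph{The term $T_4$.} By \eqref{BI2} and the first identity in \eqref{ID},
$$\E_uT_4=-\E_u\Big[N\sum_t\<J_t-J_u,\tilde K_t-\tilde K_{t-h}\>\Big].$$
Expand the sum by \eqref{YO}, with top level $\mu\tau$. A union bound and \eqref{MOM} give $\|\max_t(\tilde l_t-\tilde l_{t-\tau'})\|_{10|u}\le C\sqrt\tau(\tau'/\tau)^{2/5}$. Since $h\sum_t(\tilde l_t-\tilde l_{t-\tau'})\le\tau'\Delta_\tau l(u)$, we obtain
$$\Big\|\Big(h\sum_t|\tilde K_t-\tilde K_{t-\tau'}|^2\Big)^{1/2}\Big\|_{8|u}\le C\sqrt{\tau\tau'}\,(\tau'/\tau)^{1/5}.$$
By H\"older's inequality and \eqref{EL}, the level $\tau'$ contributes at most $C\lambda^{-1}(\tau'/\tau)^{\gamma-3/10}\Theta\tau^\gamma$ to $\tn{\E_uT_4}$. As $\gamma>2/5$, the levels below $\mu\tau$ together are $\prec C\mu^{1/10}/\lambda$. The top level satisfies
$$|\Xi_{\mu\tau}|\le\frac{h\,\Delta_\tau l(u)}{\mu\tau}\sum_{u<t\le u+2\tau}\Big\{(\ve+1_{\Omega_u^c})|J_t-J_u|+1_{\Omega_u}|\pi^\perp J_t|+|\pi^\perp J_u|\Big\}.$$
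By H\"older's inequality and \eqref{PE}, $\E_u|N\Xi_{\mu\tau}|\prec C\ve^\gamma/(\lambda\mu)$.

Altogether, $\E_u\Delta_\tau Q(u)\prec C\{\lambda^{1/64}+\mu^{1/10}/\lambda+\ve^\gamma/(\lambda\mu)\}$. This proves \eqref{PRED}.

(c) Expanding $\Delta_{2\tau}Q(u)=\Delta_\tau Q(u)+\Delta_\tau Q(u+\tau)$ gives
$$(1+\e^{-\tau})\tn{\Delta_\tau Q}^2\le\tn{\Delta_{2\tau}Q}^2+4\tn{\Delta_\tau Q}\,\tn{\E_u\Delta_\tau Q(u)}.$$
Since $\gamma<1/2$, we can fix $\tau_0\le1/2$ with $1+\e^{-\tau_0}>4^\gamma$. For $\tau>\tau_0$ we have $\tn{\Delta_\tau Q}\le C$. For $\tau<C'h$ we have $\tn{\Delta_\tau Q}\le C'\mathfrak g\sqrt h$, because $|Q_t-Q_{t-}|^2\le\Gamma_t-\Gamma_{t-}$. For the other $\tau$, use \eqref{PRED}. Taking suprema,
$$(1+\e^{-\tau_0}-4^\gamma)\,\mathfrak q^2\le4\mathfrak q\{\ve'(4+\mathfrak q)+C'\}+C''.$$
A small $\ve'$ gives $\mathfrak q\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PR}]
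We prove the conclusion of Lemma \ref{KEY} by backward induction on $s_*$. For $s_*=1$ we have $G=0$ and $|J|\le1$, so the lemma applies. Suppose that the conclusion holds at $s_*+h$. For small $h$, conditioning on the first step gives $\mathfrak j\le6$ and $\Theta\le C_2$ at $s_*$, with a fixed constant $C_2$. Lemma \ref{FOR} gives $(\mathfrak o+\mathfrak c)(1+\mathfrak q)\le CC_2^2\eta\le\sqrt\eta$. So Lemma \ref{KEY} applies again.

Integrating $\mathfrak j\le3$ along the segment from $x$ to $y$ proves the estimate for the scheme $X^h$. If $X$ solves \eqref{E} from the same point, convexity gives, up to a martingale,
$$\d|X^h-X|^2\le C_{b,\sigma}|X^h-X|^2\d t+2\,{\rm dist}(X^h,D)\,\d l.$$
Also $\E\sup_{t\le1}{\rm dist}(X_t^h,D)^4\le Ch$. Hence $X^h_t\to X_t$ in $L^2$, and Fatou's lemma completes the proof. Arbitrary starting times follow by a time shift.
\end{proof}

\subsection{Well-posedness: proof of Theorem \ref{T1}}\label{SW}

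Denote the exponent in {\bf(A)} by $\bar p$. Since $\bar p>d$ and $\bar p\ge2(d-1)$, we can choose $p<\bar p$ with $(p,q)\in\K$ and $p>2(d+1-\nu)$. In steps (a) and (b) we assume {\bf(M)}, with $b=0$ outside $B(0,1)$ and $\|b\|_{\bar p,q}\le\eta$.

(a) \emph{Removing the condition on $\nabla b$.} Let the coefficients be smooth. Take a smooth partition of unity $(\chi_j)_{j\ge-2}$ on $D\cap B(0,1)$, and cutoffs $\tilde\chi_j$ equal to $1$ on ${\rm supp}\,\chi_j$. We choose both supported in $\{2^{-j-2}<\delta<2^{-j+2}\}\cap B(0,2)$, with $i$-th derivatives of order $2^{ij}$. Define $\mathcal Uf=\sum_j\tilde\chi_jU_j$, where
$$\big(\partial_t+\tfrac12{\rm tr}(a\nabla^2)-4^j\big)U_j=-\chi_jf.$$
By \eqref{PDE}, $\|\nabla\mathcal Uf\|_\infty\le C\|f\|_{\bar p,q}$. The equation $f=b+(\nabla\mathcal Uf)b$ is therefore solvable by contraction, with $\|f\|_{\bar p,q}\le2\eta$. Only finitely many $U_j$ are nonzero, and repeated differentiation shows that they are smooth in space. Thus $\Phi_t={\rm id}+(\mathcal Uf)_t$ is a diffeomorphism with $\|\nabla\Phi-I\|_\infty\le C\eta$. It is the identity near $D^c$ and outside $B(0,2)$.

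By It\^o's formula, $\Phi_t(X_t)$ solves a normally reflecting SDE in the same domain. Its noise coefficient is $((\nabla\Phi)\sigma)\circ\Phi^{-1}$ and its drift is $g\circ\Phi^{-1}$, where
$$g=\sum_j\Big\{4^j\tilde\chi_jU_j+(\nabla U_j)a\nabla\tilde\chi_j+\tfrac12U_j\,{\rm tr}(a\nabla^2\tilde\chi_j)\Big\}.$$
We have $\|\chi_jf\|_{p,q}\le C\eta2^{-j(1/p-1/\bar p)}$. Summing \eqref{PDE} over $j$ gives
$$\|g\|_{p,q}+\|\delta\nabla g\|_{p,q}+\|\nabla^2\Phi\|_{p,q}\le C\eta.$$
Proposition \ref{PR} applies to the new equation. So \eqref{LIP} holds on $[0,1]$, from any starting time, with a constant independent of smoothness.

(b) \emph{Singular coefficients.} Choose smooth $b^n$, compactly supported in $D\cap B(0,1)$, with $\|b^n-1_Db\|_{\bar p,q}\to0$. If $\|\nabla\sigma_t\|_{L^p}>n$, put $\sigma^n_t=\sigma_t(0)$. Otherwise let $\sigma_t^n$ be a spatial mollification with uniform error at most $\eta/n$. These coefficients satisfy our assumptions with $C\eta$ in place of $\eta$. Let $\phi^n_{s,t}$ be their solution maps.

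By \eqref{MOM} the solutions and their reflection terms are tight. By \eqref{KR}, the standard argument of \cite{GK} shows that every limit in law, taken jointly with $W$, solves \eqref{E}. The reflection condition passes to the limit in the form $\int\<X-y,\d K\>\le0$, for continuous $\bar D$-valued $y$. In particular a weak solution exists.

Let $X$ be any solution and $t\le1$. Divide $[0,t]$ by the points $t_i=i\tau$. The flow property and (a) give
\begin{equation}\label{TEL}
\E|X_t-\phi^n_{0,t}(X_0)|\le C\sum_i\E|X_{t_{i+1}}-\phi^n_{t_i,t_{i+1}}(X_{t_i})|.
\end{equation}
As $n\to\infty$, each subsequential limit of the $i$-th term has the form $\E|X_{t_{i+1}}-Y_{t_{i+1}}|$. Here, on some probability space, $X$ and $Y$ solve \eqref{E} with the same noise and agree at $t_i$. By \eqref{MOM} and Morrey's inequality,
$$\E_{t_i}\int_{t_i}^{t_{i+1}}\|\sigma(X)-\sigma(Y)\|^2\d r\le C\tau^{1-2/q}\tau^{1-d/p}=C\tau^{2-\kappa}.$$
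It\^o's formula for $|X-Y|^2$, convexity and \eqref{KR} then give $\|X_{t_{i+1}}-Y_{t_{i+1}}\|_{2|t_i}\le C\tau^{1-\kappa/2}$.

Under {\bf(A)}, the equation without reflection is pathwise unique \cite[Theorem 2.1]{Ren}; the coefficients constructed in (c) satisfy {\bf(A)}. So $X=Y$ until $X$ hits $\partial D$. The conditional probability of a hit before $t_{i+1}$ is at most $C(1+\delta(X_{t_i})/\sqrt\tau)^{-4}$. By Cauchy--Schwarz and \eqref{LAY}, the upper limit of \eqref{TEL} is at most
$$C\tau^{1-\kappa/2}\sum_{i\le1/\tau}(1+i)^{-(1-\theta)/2}\le C\tau^{(1-\kappa-\theta)/2}.$$
Letting $\tau\to0$, we find $\E|X_t-\phi^n_{0,t}(X_0)|\to0$. Thus every solution is strong, and pathwise uniqueness holds. Fatou's lemma gives \eqref{LIP} on $[0,1]$.

(c) \emph{Local reduction to {\bf(M)}.} Assume {\bf(D)}. Let $x_0\in\partial D$, let $e$ be the vector in {\bf(D)}, and put $o=x_0-r_0^2e/2$. There is $r'=r'(r_0)>0$ such that
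$$|o-x|^2+2r_0\<o-x,\n\><0,\qquad x\in\partial D\cap B(x_0,2r'),\ \n\in\N_x.$$
So $o$ lies in all the corresponding exterior balls $B(x-r_0\n,r_0)$. These balls cover $B(x_0,r')\setminus\bar D$, as one sees by taking a nearest boundary point. Inversion about $o$ maps the complement of each of them, together with infinity, onto a closed ball. It therefore maps $\bar D$, near $x_0$, onto a piece of a convex set.

Inversion is conformal, so it preserves normal reflection. In a smaller neighbourhood, of size depending only on $r_0$, the new normals have inner product at least $r_0/2$ with a fixed unit vector. The intersection of the corresponding supporting half-spaces agrees locally with the image of $\bar D$, and after a rigid motion it is a domain as in {\bf(M)}. At points far from $\partial D$ no inversion is needed, and we use a half-space.

By It\^o's formula the transformed coefficients satisfy {\bf(A)} locally, with uniform bounds. Rescale a small parabolic cylinder of radius $r$ to $[0,1]\times B(0,1)$. The norms of $b$ and $\nabla\sigma$ become $O(r^{1-\kappa})$, and $a_t(x)-a_t(0)$ becomes uniformly small. Extend $b$ by zero, and extend $\sigma$ by $\sigma_t(x/|x|^2)$ for $|x|>1$ and by a constant for $t>1$. Since $p>d$, this at most doubles $\|\nabla\sigma\|_{p,q}$. Hence there is $r_1>0$ such that, on every cylinder $[t_0,t_0+r_1^2]\times B(x_0,4r_1)$ with $x_0\in\bar D$, equation \eqref{E} is equivalent to one treated in (b).

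(d) \emph{Patching.} Solve \eqref{E} successively in these cylinders. For two solutions with difference $Z$, let $S_0=0$. Let $S_{j+1}$ be the smaller of $S_j+r_1^2$ and the first time after $S_j$ at which one of them has moved by $r_1$. By \eqref{MOM},
\begin{equation}\label{ST}
\P(S_{j+1}-S_j\le t\,|\F_{S_j})\le Ct/r_1^2.
\end{equation}
So $S_j\to\infty$, and \eqref{E} is well-posed. Moreover $\E_{S_j}\sup_{[S_j,S_{j+1}]}|Z|^{2k}\le C|Z_{S_j}|^{2k}$. This follows from (b), applied with $2k$, if $|Z_{S_j}|\le r_1$, and is trivial otherwise. For large $\lambda$, Cauchy--Schwarz and \eqref{ST} give
$$\E\big[\e^{-\lambda S_j}|Z_{S_j}|^k\big]\le2^{-j}|Z_0|^k.$$
Summing over $j$ proves \eqref{LIP}.

Finally, pathwise uniqueness used only local bounds, and any convex domain agrees locally with a domain as in {\bf(M)}. This proves the last assertion. \qed

\subsection{Sharpness: proof of Theorem \ref{T2}}

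That a reflecting process can visit a corner is classical \cite{VW}. We use a cone in which it does so very often. Let $d'=d-1$ for (1) and $d'=d-2$ for (2). Since $p<2d'$, there is $\alpha\in(0,1)$ with $\varkappa:=2d'/p-2+\alpha>0$. Choose $\ve>0$ so small that $\mathsf t:=1+(d'-1)\ve^2$ satisfies $\mathsf t^3\le2-\alpha$. Put
$$\mathcal C=\{x\in\R^{d'}:|x_i|<\ve x_{d'}\text{ for }i<d'\},\qquad D=\mathcal C\times\R^{d-d'},$$
and let $\sigma$ be diagonal, with its first $d'-1$ entries equal to $\ve$ and the others equal to $1$. Write $X=(\xi,Y)$, and let $B$ be the last $d-d'$ coordinates of $W$. The drift will act only on $Y$. Thus $\xi$, started at $0$, is a driftless reflecting process in $\mathcal C$, independent of $B$.

On $\partial\mathcal C$ we have $\<x,\n\>=0$, so radial functions of $\xi$ have no reflection term. In $\mathcal C$ we have $\<ax,x\>\ge|x|^2/\mathsf t$. Hence the generator of $\xi$, applied to $\psi=(\ve^2r^2+|x|^2)^{\alpha/2}$, equals
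$$\frac\alpha2(\ve^2r^2+|x|^2)^{\alpha/2-1}\Big\{\mathsf t-\frac{(2-\alpha)\<ax,x\>}{\ve^2r^2+|x|^2}\Big\}\le Cr^{\alpha-2}1_{\{|x|\le r\}}.$$
We deduce that, for $r^2\le t'\le t/2$,
\begin{equation}\label{OCC}
\P\Big(\int_{t'}^t1_{\{|\xi_s|\le r\}}\d s<r^{2-\alpha}t'^{\alpha/2}\Big)\le C(t'/t)^{\alpha/4}.
\end{equation}
Indeed, let $S$ be the first time after $t'$ with $|\xi|\ge(tt')^{1/4}$. Since $|\xi_s|^2-\mathsf ts$ is a martingale, $\P(S>t)\le C(t'/t)^{1/2}$. Stop $\psi(\xi)$ at $S\wedge t$, or earlier if the integral in \eqref{OCC} reaches $r^{2-\alpha}t'^{\alpha/2}$. Its expectation is then at most $Ct'^{\alpha/2}$, and Markov's inequality gives \eqref{OCC}.

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The functions $g_r(x)=r^{-d'/p}\chi(|x|/r)$, $r\le1$, are bounded in $L^p(\R^{d'})$. Off the event in \eqref{OCC},
\begin{equation}\label{BIG}
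\int_{t'}^tg_r(\xi_s)^2\d s\ge r^{-\varkappa}t'^{\alpha/2}.
\end{equation}

Write $g=g_r(\xi)$. Let $y$ be a coordinate of $B$ plus a drift bounded by $1/r$, and let $\phi$ be $\F_{t'}$-measurable. For $\lambda\ge1$, apply It\^o's formula to $g\sin(\lambda y+\phi)$ and to $g^2\cos(2\lambda y+2\phi)$. This gives
\begin{equation}\label{OS}
\begin{split}
\lambda\int_{t'}^tg\sin(\lambda y+\phi)\d s&=2\int_{t'}^tg\cos(\lambda y+\phi)\d y+O(r^{-4}/\lambda),\\
\int_{t'}^tg^2\cos^2(\lambda y+\phi)\d s&=\frac12\int_{t'}^tg^2\d s+O(r^{-4}/\lambda),
\end{split}
\end{equation}
where the errors are measured by $\|\sup_{t\le1}|\cdot|\|_2$.

\begin{proof}[Proof of $(1)$]
Consider $\d Y=g\cos(\lambda Y)\d t+\d B$, started at $0$, and let $J$ be the derivative in $Y_0$. By \eqref{OS}, as $\lambda\to\infty$,
$$Y=B+o(1),\qquad\log J=N-\tfrac12\<N\>+o(1),\qquad\<N\>_t=2\int_0^tg^2\d s+o(1),$$
where $N=-2\int g\cos(\lambda Y)\d B$. By \eqref{OCC} and \eqref{BIG}, $\int_0^tg^2\to\infty$ in probability as $r\to0$, for each $t>0$. An exponential Brownian martingale reaches the level $2j$ with probability $1/(2j)$. Given $j\ge2$, choose $t$ small, then $r=r_j$ small, then $\lambda=\lambda_j$ large. With probability at least $1/(4j)$, $J$ then reaches $j$ before time $t$ and before $Y$ leaves $(-1,1)$.

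Now put
$$b(x,y)=\sum_{j\ge2}g_{r_j}(x)\chi(y-5j)\cos(\lambda_j(y-5j))\,e_d.$$
This drift is smooth and belongs to $\tilde L^p_q$. Solutions do not explode, because $Y$ has to cross the gaps in which $b=0$. By Fatou's lemma at the initial point $(0,5j)$, a constant $c$ in \eqref{LIP} would satisfy $c\ge j^{k-1}/4$ for all $j$. This is impossible for $k>1$.

For an example with $b=0$, use $\d Y=(1+\lambda^{-1}g\sin(\lambda Y))\d B$ instead. Now $J$ is the exponential martingale of $\int g\cos(\lambda Y)\d B$. The second line of \eqref{OS} remains valid, since $\d\<Y\>=(1+O(1/(r\lambda)))\d t$. The same construction applies, and {\bf(A)} holds when $\lambda_j\ge jr_j^{-2}$.
\end{proof}

\begin{proof}[Proof of $(2)$]
We alternate shears of increasing frequency, a device familiar from the study of anomalous dissipation, see e.g.\ \cite{DEIJ}. For $j\ge j_0$, with $j_0$ large, put
$$t_j=2^{-j^2},\quad I_j=(t_{j+1},t_j],\quad r_j=t_j^{1+2/\varkappa},\quad\lambda_j=r_j^{-5},\quad g_j=g_{r_j}(\xi).$$
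Index the two coordinates of $Y$ modulo $2$. The drift vanishes after $t_{j_0}$, and on $I_j$ it is defined by
$$\d Y^{j-1}=g_j\cos(\lambda_jY^j)\d t+\d B^{j-1},\qquad\d Y^j=\d B^j.$$
Then $b\in\tilde L^p_q$.

Fix $n>j_0$ and delete the drift on $[0,t_{n+1}]$. Let $Y$ start at $0$. Let $Y+Z$ be the solution with $Z_0^n=\pi/\lambda_n$ and $Z_0^{n-1}=0$. Put $z_j=\lambda_jZ^j_{t_{j+1}}/2$, so that $z_n=\pi/2$. Since $Z^j$ is constant on $I_j$,
$$z_{j-1}=\frac{\lambda_{j-1}}2Z^{j-1}_{t_{j+1}}-\frac{\lambda_{j-1}}{\lambda_j}\,H_j\sin z_j,\qquad H_j=\lambda_j\int_{I_j}g_j\sin(\lambda_jY^j+z_j)\d t.$$

Let $V_j=2\int_{I_j}g_j^2\d t$. Use \eqref{OS}, whose errors are now $O(r_j)$, and time-change the stochastic integral in the filtration enlarged by the whole path of $\xi$. We obtain a Brownian motion $\tilde B$, independent of $\sigma(\xi)\vee\F_{t_{j+1}}$, with
$$\P(|H_j-\tilde B_{V_j}|>j^{-2})\le Cj^{-2}.$$
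By \eqref{OCC} and \eqref{BIG}, $V_j\ge2^{j^2}$ except with probability $C2^{-\alpha j/2}$. On the other hand $\lambda_{j-1}/\lambda_j\ge2^{-Cj}$.

So, on $\{|\sin z_j|\ge j^{-2},\,V_j\ge2^{j^2}\}$ and up to an event of probability $Cj^{-2}$, the variable $z_{j-1}$ is within $j^{-2}$ of a conditionally Gaussian variable of variance at least $1$. Such a variable has a bounded density modulo $\pi$. Therefore
$$\P\big(|\sin z_j|\ge j^{-2},\ |\sin z_{j-1}|<(j-1)^{-2}\big)\le Cj^{-2}.$$
For large $j_0$, summation gives $\P(|\sin z_{j_0}|\ge j_0^{-2})\ge1/2$ for every $n$.

By \eqref{KR} in dimension $d'$, $\sum_j\E\int_{I_j}g_j\d t\le C\sum_j\sqrt{t_j}<\infty$. So the laws of $(W,\xi,Y,Y+Z)$ are tight in $n$, and the total drift near time $0$ is uniformly small. Away from time $0$, the drift is bounded and continuous in space. Any limit thus consists of two solutions of \eqref{E}, started at $0$ and driven by the same Brownian motion. The event $\{|\sin z_{j_0}|\ge j_0^{-2}\}$ is closed, so they differ with probability at least $1/2$.
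\end{proof}

\section{Well-posedness for DDRSDEs}

Let $\mathscr P_1$ be the space of probability measures on $\bar D$ with finite first moment, equipped with the Wasserstein distance $\W_1$. Writing $\mathscr L_{X_t}$ for the law of $X_t$, consider
\begin{equation}\label{DD}
\d X_t=b_t(X_t,\mathscr L_{X_t})\d t+\sigma_t(X_t)\d W_t+\n_t\,\d l_t,\qquad t\in[0,T].
\end{equation}

\begin{thm}\label{T3}
Assume {\bf(D)}, and let $\sigma$ satisfy {\bf(A)} with $p\ge2(d-1)$. Suppose that $b$ is measurable and that, for some $f\in\tilde L^p_q$,
$$|b_t(x,\mu)|\le f_t(x),\qquad|b_t(x,\mu)-b_t(x,\mu')|\le f_t(x)\W_1(\mu,\mu').$$
Then \eqref{DD} is strongly and weakly well-posed for distributions in $\mathscr P_1$, and any two solutions satisfy
$$\sup_{t\le T}\W_1(\mathscr L_{X_t},\mathscr L_{X'_t})\le C\,\W_1(\mathscr L_{X_0},\mathscr L_{X'_0}).$$
\end{thm}

\begin{proof}
(a) Let $X,X'$ solve \eqref{E} with drifts $b,b'$ bounded by $f$. We claim that
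\begin{equation}\label{STAB}
\E\sup_{t\le T}|X_t-X'_t|\le C\,\E|X_0-X_0'|+C\|b-b'\|_{\tilde L^p_q}.
\end{equation}
By \eqref{LIP} we may assume $X_0=X_0'$. First take smooth coefficients in the model of Section \ref{SW}, and telescope as in \eqref{TEL}, with suprema in time. By convexity and It\^o's formula, the conditional error over a small step $[t_i,t_i+\tau]$ is at most $C\int_{t_i}^{t_i+\tau}|b_t-b'_t|(X'_{t_i})\d t+O(\tau^{3/2})$. Letting $\tau\to0$ and using \eqref{KR}, we get
$$\E\sup_{t\le1}|X_t-X'_t|\le C\,\E\int_0^1|b_t-b_t'|(X'_t)\d t\le C\|b-b'\|_{p,q}.$$
Step (b) of Section \ref{SW} extends this to singular coefficients.

In a general domain, restart the $b$-equation from $X'_{S_j}$ at time $S_j$. Define $S_{j+1}$ as in step (d), using this restarted solution and $X'$. By the local estimate and \eqref{LIP}, the $j$-th restart contributes at most $C\,\P(S_j<T)\|b-b'\|_{\tilde L^p_q}$. These probabilities are summable by \eqref{ST}, which proves \eqref{STAB}.

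(b) Fix an initial law. For $\mu\in C([0,T];\mathscr P_1)$, let $\Psi_t(\mu)$ be the law at time $t$ of the solution of \eqref{E} with drift $b_t(\cdot,\mu_t)$. By \eqref{ST}, $\E\sup_t|X_t-X_0|\le C$, so $\Psi(\mu)\in C([0,T];\mathscr P_1)$. Choose $q'<q$ with $(p,q')\in\K$, and let $1/r=1/q'-1/q$. Apply \eqref{STAB} on $[0,t]$ with $q'$ in place of $q$, and then H\"older's inequality:
$$\W_1(\Psi_t(\mu),\Psi_t(\mu'))^r\le C\int_0^t\W_1(\mu_s,\mu'_s)^r\d s.$$
Some iterate of $\Psi$ is therefore a contraction, and $\Psi$ has a unique fixed point. With Theorem \ref{T1}, this gives strong and weak well-posedness. The last assertion follows from \eqref{STAB} and Gronwall's lemma in the same way.
\end{proof}

\end{document}
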